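\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}

\title[The Temperley-Lieb tower of type $\tilde C$]{A short proof of the faithfulness of the tower\\ of Temperley-Lieb algebras of type $\tilde C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Al Harbat's theorem that the tower of affine Temperley-Lieb algebras of type $\tilde C$ is faithful. We conjugate each arrow so that, up to shorter terms, it replaces one generator $x$ by a combination of two words $xy$ and $yx$. We then show that the resulting words cannot cancel, and that a local rule always selects a fully commutative one. No classification of fully commutative elements is used, and the ground ring can be any commutative ring in which the parameter is invertible.
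\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial comes from a trace on an increasing chain of algebras, the Temperley-Lieb quotients of the Hecke algebras of type $A$ \cite{J87}. By the work of Fan \cite{Fan} in the simply laced case and of Graham \cite{Graham} in general, every Coxeter group has such a quotient. It has a basis indexed by the \emph{fully commutative} elements of Stembridge \cite{St96}, those whose reduced words form a single commutation class.

In an affine family, one Coxeter diagram is not a subdiagram of the next. One can still connect the algebras by sending the last generator to a conjugate of a generator, but basis elements no longer go to basis elements, and injectivity has to be proved. Al Harbat did this in type $\tilde A$ \cite{AH-A}, and then for the arrows
$$
R_n : TL\tilde C_n(q)\longrightarrow TL\tilde C_{n+1}(q)
$$
over an integral domain of characteristic $0$ in which $q$ is invertible \cite[Theorem 6.4]{AH-C}. This last theorem is our subject.

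The proof in \cite{AH-C} has three stages. Starting from Stembridge's normal form in type $B$, it classifies the fully commutative elements of type $\tilde C$. It then defines two injections $I$ and $J$ on them, family by family. Finally it computes the leading terms of the image of each basis element, for affine length and then for Coxeter length, by an induction in which several contributions have to be collected. The same scheme was later applied to types $\tilde B$ and $\tilde D$ \cite{AH-BD} and to a quotient in type $\tilde C$ \cite[Remark 2.8]{AGP}. We know of no other proof. There is a faithful diagram calculus for $TL\tilde C_n(q)$, due to Ernst \cite{Ernst}, but it too rests on a classification.

Our proof needs none of these stages. Put $x=\sigma_{n-1}$ and $y=\sigma_n$. After conjugation by $T_y$, the arrow $R_n$ sends every generator to a generator, except for the one indexed by $x$, which goes to
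$$
-T_xT_y-q^{-1}T_yT_x+\text{shorter terms}.
$$
The longest words in the image of a basis element are therefore its \emph{lifts}, obtained by replacing each $x$ by $xy$ or by $yx$. The commutation class of a lift determines both the original element and the choices made, so nothing cancels. It only remains to find one fully commutative lift, and for this it is enough to look on both sides of each $x$ as far as the next $x$. We quote two general facts, both also used in \cite{AH-C}: the description of full commutativity by forbidden factors, and Graham's basis theorem. The normal form of \cite{AH-C}, which has other uses, is neither needed nor reproved.

Several ingredients have precedents. The use of leading terms, and of two-letter substitutions made in the same order throughout a word, is due to Al Harbat \cite{AH-A,AH-C}. Benkart and Meinel embed one nilTemperley-Lieb algebra of type $\tilde A$ in the next by such a substitution \cite[Theorem 7.1]{BM}. On Hecke algebras, the conjugated arrow is one of Li's edge contraction maps \cite{Li}, whose injectivity does not by itself pass to the quotients. Lemmas \ref{criterion} and \ref{onesided} are local forms of facts familiar from the study of heaps, in particular of peaks and zigzags \cite{St96,BJN}; we prove them directly. What we add is the use of the conjugated arrow for this problem, and the rule of Proposition \ref{existence}, which lets the order of $x$ and $y$ vary along the word.

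The paper has three further sections. In section 2 we express full commutativity in terms of the gaps between equal letters. In section 3 we study lifts. In section 4 we recall the tower and prove its faithfulness over any commutative ring (Theorem \ref{main}).

\section{A criterion for $\tilde C$-type fully commutative elements}

For $n\ge 2$, let $W(\tilde C_n)$ be the Coxeter group with generators $\sigma_0,\dots,\sigma_{n-1},t_n$ and diagram
\begin{center}
\begin{tikzpicture}
\foreach \p/\name in {0/{\sigma_0},1.5/{\sigma_1},3/{\sigma_2},6/{\sigma_{n-1}},7.5/{t_n}}
 {\filldraw (\p,0) circle (2pt); \node at (\p,-0.5) {$\name$};}
\draw (0,0.06)--(1.5,0.06) (0,-0.06)--(1.5,-0.06);
\draw (1.5,0)--(4,0) (5,0)--(6,0);
\node at (4.5,0) {$\dots$};
\draw (6,0.06)--(7.5,0.06) (6,-0.06)--(7.5,-0.06);
\end{tikzpicture}
\end{center}
We call $\sigma_0$ and $t_n$ the \emph{ends}, and we call two generators \emph{neighbours} if they are joined by an edge. An edge is double exactly when one of its vertices is an end.

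For words in the generators, we write $\bw\sim\bw'$, and call the words \emph{equivalent}, if they differ by a sequence of exchanges of consecutive commuting letters. A \emph{factor} of a word is a string of consecutive letters. Let $W^c(\tilde C_n)$ be the set of fully commutative elements, and call their reduced words \emph{FC words}. Two FC words represent the same element if and only if they are equivalent. By \cite[Propositions 2.1 and 3.3]{St96}, a word is an FC word if and only if no equivalent word has one of the \emph{forbidden factors}
\begin{equation}\label{forbidden}
ss,\qquad srs\quad(\{s,r\}\text{ a simple edge}),\qquad srsr\quad(\{s,r\}\text{ a double edge}).
\end{equation}

\begin{definition}
Let $s$ be a generator. Write a word as $u_0\,s\,u_1\,s\cdots s\,u_k$, where the words $u_j$, possibly empty, do not contain $s$. The $u_j$ are its \emph{$s$-gaps}. The gap $u_j$ is \emph{inner} if $0<j<k$, and the gaps \emph{adjacent} to it are then $u_{j-1}$ and $u_{j+1}$.
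\end{definition}

\begin{lemma}\label{criterion}
A word is an FC word if and only if, for each generator $s$, each inner $s$-gap $u$ satisfies at least one of the following conditions:
\begin{itemize}
\item[(a)] $u$ contains at least two occurrences of neighbours of $s$;
\item[(b)] $s$ is an end and $u$ contains its neighbour;
\item[(c)] $u$ contains a neighbour of $s$ which is an end and occurs in neither adjacent gap.
\end{itemize}
\end{lemma}

\begin{proof}
A commutation never carries a neighbour of $s$ across an $s$, so the conditions are invariant under $\sim$. Each forbidden factor contains a gap that violates all three (for a double edge, use the gaps of the vertex that is not an end). The conditions are therefore sufficient.

Conversely, suppose that $u$ violates all three. If $u$ contains no neighbour of $s$, then $sus\sim uss$. Otherwise $s$ is not an end and $u=u'ru''$, where $r$ is the only occurrence of a neighbour of $s$. Hence $sus\sim u'\,srs\,u''$. If $r$ is not an end, $srs$ is forbidden. If $r$ is an end, it also occurs in an adjacent gap. Since it commutes with every letter except $s$, that occurrence can be moved next to $srs$, giving $rsrs$ or $srsr$.
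\end{proof}

\begin{lemma}\label{onesided}
Let $s$ be a generator with two neighbours $r$ and $r'$. If an inner $s$-gap $u$ of an FC word does not contain $r'$, then neither adjacent gap contains $r$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices lying on the same side of $s$ as $r$. Suppose that the gap following $u$ contains $r$; the argument for the preceding gap is symmetric. Then $u$ violates (b) and (c), so it contains $r$ at least twice. The last two occurrences of $r$ in $u$ enclose an inner $r$-gap without $s$. By Lemma \ref{criterion}, $r$ must then have a second neighbour $r''$, and by induction the following $r$-gap does not contain $r''$. But that $r$-gap is inner and contains $s$ exactly once. As neither $r$ nor $s$ is an end, it violates (a), (b) and (c), a contradiction.
\end{proof}

\section{Lifts of $\tilde C$-type fully commutative elements}\label{lifts}

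Fix $n\ge2$ and put
$$
a=\sigma_{n-2},\qquad x=\sigma_{n-1},\qquad y=\sigma_n .
$$
We write $t$ both for $t_n$ and for $t_{n+1}$. Thus the last vertices of $\tilde C_n$ are $a,x,t$, and those of $\tilde C_{n+1}$ are $a,x,y,t$.

\begin{definition}
Let $\bw$ be a word of type $\tilde C_n$. A \emph{lift} of $\bw$ is a word of type $\tilde C_{n+1}$ obtained by replacing each occurrence of $x$, independently, by one of the \emph{blocks} $xy$ and $yx$.
\end{definition}

\begin{lemma}\label{separation}
Let $\bv$ and $\bv'$ be lifts of $\bw$ and $\bw'$. If $\bv\sim\bv'$, then $\bw\sim\bw'$ and the two lifts use the same sequence of blocks.
\end{lemma}

\begin{proof}
The \emph{restriction} of a word to an edge is obtained by erasing all letters outside that edge. Two words are equivalent if and only if they have the same restriction to every edge. This is the classical projection lemma (see \cite{CP}), and we recall its proof. Commutations do not change the restrictions. Conversely, if the restrictions agree, the first letter of one word occurs in the other before any of its neighbours. We move it to the front, remove it from both words and use induction.

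Now the restriction of $\bv$ to $\{x,y\}$ is its sequence of blocks. Its restriction to $\{y,t\}$ is that of $\bw$ to $\{x,t\}$, with $x$ renamed $y$. On every other edge, $\bv$ and $\bw$ have the same restriction. The class of $\bv$ therefore determines the blocks and the class of $\bw$.
\end{proof}

\begin{proposition}\label{existence}
Every FC word of type $\tilde C_n$ has a lift that is an FC word.
\end{proposition}

\begin{proof}
Let $\bw=u_0\,x\,u_1\,x\cdots x\,u_k$ be an FC word with $x$-gaps $u_j$. We replace the $x$ between $u_{j-1}$ and $u_j$ by
\begin{equation}\label{rule}
\begin{cases}
yx&\text{if $u_{j-1}$ contains no $a$ and $u_j$ contains no $t$,}\\
xy&\text{otherwise,}
\end{cases}
\end{equation}
and we check the conditions of Lemma \ref{criterion} for this lift.

For $s=\sigma_i$ with $i\le n-2$, they are the same as for $\bw$, because the inserted letter $y$ is not a neighbour of $s$. For $s=t$, every inner gap of $\bw$ contains $x$, so every inner gap of the lift contains $y$ and satisfies (b).

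The $x$-gaps and the $y$-gaps of the lift are the words $u_j$, possibly extended by letters of the surrounding blocks. Let $u=u_j$ with $0<j<k$. By Lemma \ref{criterion} it contains $a$ or $t$, which leaves three cases.

\begin{enumerate}
\item \emph{$u$ contains $a$ and $t$.} Around $u$ the lift reads $xy\,u\,xy$. The $x$-gap $yu$ contains $y$ and $a$, and the $y$-gap $ux$ contains $t$ and $x$. Both satisfy (a).

\item \emph{$u$ contains $t$ but not $a$.} By Lemma \ref{onesided}, $u_{j-1}$ and $u_{j+1}$ contain no $t$, so the lift reads $xy\,u\,yx$. The $x$-gap $yuy$ satisfies (a). The $y$-gap $u$ satisfies (c), with the end $t$.

\item \emph{$u$ contains $a$ but not $t$.} By Lemma \ref{onesided}, $u_{j-1}$ and $u_{j+1}$ contain no $a$, so the lift reads $yx\,u\,xy$. The $y$-gap $xux$ satisfies (a). The $x$-gap is still $u$. In $\bw$ it satisfied (a) or (c) by means of the letter $a$ alone, and it does so in the lift as well.\qedhere
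\end{enumerate}
\end{proof}

\begin{example}
Take $n=2$ and $\bw=x\,a\,x\,t\,x$. If the same block is used three times, a commutation produces the forbidden factor $yxy$. Rule \eqref{rule} gives the FC word
$$
yx\,a\,xy\,t\,yx=\sigma_2\sigma_1\sigma_0\sigma_1\sigma_2\,t_3\,\sigma_2\sigma_1 .
$$
\end{example}

\section{Faithfulness of the tower of $\tilde C$-type Temperley-Lieb algebras}

Let $K$ be a commutative ring with identity, let $q\in K$ be invertible and put $p=q^{-1}$. For $n\ge 2$, the $K$-algebra $TL\tilde C_n(q)$ has one generator $T_s$ for each vertex $s$ of the diagram. The relations are $T_s^2=(q-1)T_s+q$ and, for $s\ne r$:
\begin{itemize}
\item if $s$ and $r$ are not neighbours, $T_sT_r=T_rT_s$;
\item if $\{s,r\}$ is a simple edge,
\begin{equation}\label{simple}
T_sT_rT_s=T_rT_sT_r=-(T_sT_r+T_rT_s+T_s+T_r+1);
\end{equation}
\item if $\{s,r\}$ is a double edge,
$$
(T_sT_r)^2=(T_rT_s)^2=-(T_sT_rT_s+T_rT_sT_r+T_sT_r+T_rT_s+T_s+T_r+1).
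$$
\end{itemize}
In particular $T_s$ is invertible, with $T_s^{-1}=pT_s+p-1$.

For a word $\bw=s_1\cdots s_l$, put $T_{\bw}=T_{s_1}\cdots T_{s_l}$. This depends only on the class of $\bw$, so we may write $T_w$ when $\bw$ is an FC word for $w$. Graham's theorem \cite[Theorem 6.2]{Graham} (see also \cite[\S1]{GL}) states that \emph{the elements $T_w$, $w\in W^c(\tilde C_n)$, form a basis of $TL\tilde C_n(q)$}. It is often stated over $\mathbb Z[v,v^{-1}]$ with $q=v^2$. It then holds over $K[v]/(v^2-q)$ by base change, and hence over $K$, since that ring is free of rank $2$ over $K$.

As in \cite{AH-C}, we put $TL\tilde C_1(q)=K$ and let $R_1:K\to TL\tilde C_2(q)$ be the unit map. For $n\ge2$ we keep the letters $x,y,t$ of section \ref{lifts}. We write $h_s$ and $h_w$ for the generators and basis elements of $TL\tilde C_n(q)$, and reserve $T$ for $TL\tilde C_{n+1}(q)$. The next lemma defines the arrows of the tower. It is \cite[Lemma 6.1]{AH-C}, and we include its proof for completeness.

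\begin{lemma}
For $n\ge2$ there is a morphism of algebras $R_n:TL\tilde C_n(q)\to TL\tilde C_{n+1}(q)$ with
$$
R_n(h_{\sigma_i})=T_{\sigma_i}\quad(0\le i\le n-1),\qquad R_n(h_t)=T_yT_tT_y^{-1}.
$$
\end{lemma}

\begin{proof}
Only the relations involving $h_t$ need checking. The element $T_yT_tT_y^{-1}$ commutes with $T_{\sigma_i}$ for $i\le n-2$. Conjugation by $T_yT_x$ takes the pair $(T_y,T_t)$ to $(T_x,\,T_yT_tT_y^{-1})$, so the latter pair satisfies the quadratic relations and those of a double edge.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be any commutative ring with identity and let $q\in K$ be invertible. Then every arrow of the tower
$$
TL\tilde C_1(q)\xrightarrow{R_1}TL\tilde C_2(q)\xrightarrow{R_2}\cdots\longrightarrow TL\tilde C_n(q)\xrightarrow{R_n}TL\tilde C_{n+1}(q)\longrightarrow\cdots
$$
is injective.
\end{theorem}

\begin{proof}
The map $R_1$ is injective because $1$ is a basis element. Let $n\ge2$. It is enough to prove the injectivity of the morphism
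$$
\rho(h)=T_y^{-1}R_n(h)\,T_y .
$$
We have $\rho(h_s)=T_s$ for every generator $s\ne x$, while \eqref{simple} gives
\begin{equation}\label{key}
\rho(h_x)=(pT_y+p-1)\,T_xT_y=-T_xT_y-p\,T_yT_x-p\,(T_x+T_y+1).
\end{equation}

Let $F_d\subset TL\tilde C_{n+1}(q)$ be the span of the $T_{\bv}$ for all words $\bv$ of length at most $d$, with $F_{-1}=0$. The relations express each forbidden factor \eqref{forbidden} through shorter words. Hence $T_{\bv}\in F_{d-1}$ whenever $\bv$ has length $d$ and is not an FC word. By induction, $F_d$ is spanned by the basis elements of length at most $d$.

For each $w\in W^c(\tilde C_n)$ fix a reduced word $\bw$, and let $d(w)$ be the common length of its lifts. Multiplying out $\rho(h_w)$ by means of \eqref{key}, we get
\begin{equation}\label{leading}
\rho(h_w)\equiv\sum_{\bv}c(\bv)\,T_{\bv}\pmod{F_{d(w)-1}},
\end{equation}
where $\bv$ runs over the lifts of $\bw$ that are FC words. The coefficient $c(\bv)$ is the product of a factor $-1$ for each block $xy$ and a factor $-p$ for each block $yx$, so it is a unit of $K$.

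Now let $h=\sum_w\lambda_wh_w$ be nonzero. Among the $w$ with $\lambda_w\ne0$, choose one for which $d=d(w)$ is maximal. By Proposition \ref{existence}, $\bw$ has a lift $\bv$ that is an FC word. Then $T_{\bv}$ is a basis element of length $d$, so it has coefficient $0$ in every element of $F_{d-1}$. By Lemma \ref{separation}, it occurs exactly once in the sum \eqref{leading} for $w$, and it does not occur in the sum for any $w'\ne w$. Its coefficient in $\rho(h)$ is therefore $c(\bv)\lambda_w\neq0$. Hence $\rho(h)\ne0$.
\end{proof}

\begin{remark}
The coefficients of the relations involving an end played no part in the proof; we only used that these relations shorten the forbidden factors. The argument therefore also applies with other parameters at the two ends, provided that they do not depend on $n$ and that the $T_w$ still form a basis.
\end{remark}

\end{document}
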